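\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\CT}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\CO}{\mathcal O}
\newcommand{\CI}{\mathcal I}
\newcommand{\CP}{\mathcal P}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\hR}{\widehat R}
\newcommand{\hD}{\widehat D}
\newcommand{\hW}{\widehat W}

\title[Flooding and diameter on inhomogeneous random graphs]{Flooding Time and Diameter in First Passage Percolation on Inhomogeneous Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

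\begin{document}

\begin{abstract}
We determine the asymptotic distribution of the flooding time and of the weighted diameter of the giant component in the sparse inhomogeneous random graph $G(n,\kappa)$. The kernel is bounded but need not be homogeneous, and the edge weights have an arbitrary distribution on $(0,\infty)$. Up to an error that tends to zero, both quantities are explicit maxima built from $n$ independent copies of one branching process functional.

Under a Cram\'er condition, which holds for exponential and for bounded weights, the diameter is $(1/\alpha+2/\beta)\log n+O_\PP(1)$. Here $\alpha$ is the growth rate of the branching process and $\beta$ is the decay rate of its dual. For non-lattice weights we identify the limit of the $O_\PP(1)$ term and prove a joint central limit theorem for the hopcount of the extremal path. The same is done for the flooding time. The limit laws appear to be new already for the sparse Erd\H os--R\'enyi graph with exponential weights.
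\end{abstract}

\maketitle

\section{Introduction and the main results}

In first passage percolation (FPP) each edge of a graph carries a random positive weight. The distance $d(u,v)$ is the least total weight of a path from $u$ to $v$, and the number of edges of an optimal path is its hopcount. If the weights are transmission times, one may ask how long an infection needs to reach a typical vertex, to reach every vertex, and to reach every vertex from the worst source. The answers are the typical distance, the flooding time and the diameter.

Kolossv\'ary and Komj\'athy \cite{KK} found the limit law of the typical distance and its hopcount on inhomogeneous random graphs (IHRG) with exponential weights and a homogeneous kernel. They mention the flooding time and the diameter as further natural questions. These depend on a few exceptional vertices, so they cannot be read off from the neighborhood of a typical vertex. On sparse weighted random graphs their leading order is known in several cases, but to our knowledge no limit law has been proved.

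This paper determines their distribution for every law of the edge weights. Subsection \ref{s:model} defines the model and Subsection \ref{s:results} contains the results. The method is outlined in Subsection \ref{s:sketch}, and earlier work is reviewed in Subsection \ref{s:related}.

\subsection{The model}\label{s:model}

We use the model $G=G(n,\kappa)$ of Bollob\'as, Janson and Riordan \cite{BJR} with independent types. Let $(\mathcal S,\mu)$ be a standard probability space and let $\kappa\ge0$ be a symmetric measurable function on $\mathcal S^2$. The vertices $1,\dots,n$ receive i.i.d.\ types $x_i$ with law $\mu$. Given the types, each edge $ij$ is present independently with probability $\min\{\kappa(x_i,x_j)/n,1\}$. The edges carry independent copies of a random variable $X$ with values in $(0,\infty)$. Put
\[
(Tf)(x)=\int\kappa(x,y)f(y)\,\mu(\dd y),\qquad \nu=\|T\|_{L^2(\mu)}.
\]
The following is assumed throughout.

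\begin{assumption}\label{ass}
We have $\sup\kappa<\infty$, $\inf_x\int\kappa(x,y)\mu(\dd y)>0$ and $\nu>1$. The kernel is irreducible: there is no set $A$ with $0<\mu(A)<1$ and $\kappa=0$ a.e.\ on $A\times A^c$. It is also not bipartite: there is no set $A$ with $\kappa=0$ a.e.\ on $A^2\cup(A^c)^2$.
\end{assumption}

We call $X$ \emph{lattice} if $X\in\delta\mathbb Z$ a.s.\ for some $\delta>0$, and then take $\delta$ maximal. In this case $\lceil t\rceil_X$ is the least element of $\delta\mathbb Z$ that is at least $t$. In the non-lattice case $\lceil t\rceil_X=t$.

An event holds with high probability (whp) if its probability tends to $1$. The symbols $o_\PP$ and $O_\PP$ have their usual meaning, and $\Phi$ is the standard normal distribution function. Positive constants $c,C$ do not depend on $n$ or on the types, and may change from line to line.

\subsection{Main results}\label{s:results}

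Let $v_1,v_2$ be independent uniform vertices, conditioned to lie in the largest component. Define
\[
\CP_n^{(0)}=d(v_1,v_2),\qquad \CP_n^{(1)}=\max_v d(v_1,v),\qquad \CP_n^{(2)}=\max_{u,v}d(u,v),
\]
where the maxima run over the largest component. Let $\CH_n^{(j)}$ be the hopcount of any optimal path realizing $\CP_n^{(j)}$.

The limits are described by a multi-type branching process $\CT$. Its root $o$ has a type with law $\mu$, and we write $\PP_x$ when this type is fixed to be $x$. The children of an individual of type $x$ form a Poisson process with intensity $\kappa(x,y)\mu(\dd y)$, and the edges carry independent copies of $X$. An individual $u$ has type $x_u$, generation $|u|$ and distance $t_u$ from the root. A \emph{branch} is a child of the root with all its descendants and the edge to the root.

Let $h>0$ satisfy $Th=\nu h$ and $\int h^2\dd\mu=1$, and define $\alpha>0$ by $\nu\,\EE e^{-\alpha X}=1$. Set
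\[
W=\lim_{k\to\infty}\sum_{|u|=k}h(x_u)e^{-\alpha t_u},\qquad R=-\frac1\alpha\log W .
\]
The variable $R$ is finite exactly when $\CT$ is infinite. Let $D$ be the largest value of $t_u$ in a finite branch, with $D=0$ if there is no such branch. Let $\CC$ be the event that at least two branches are infinite, and put
\[
R^*=R+D\ \text{ on }\CC,\qquad R^*=-\infty\ \text{ otherwise.}
\]
Write $m$ and $\sigma^2$ for the mean and variance of the probability law $\nu e^{-\alpha t}\PP(X\in\dd t)$. Let $c_X=1/(\alpha m)$ in the non-lattice case and $c_X=\delta/((1-e^{-\alpha\delta})m)$ in the lattice case. Finally, define
\[
\Gamma_n(r,\xi)=\Big\lceil r+\frac1\alpha\log\frac{n\xi}{c_X}\Big\rceil_X .
\]

\begin{theorem}[Arbitrary weights]\label{thm:general}
Let $R',R''$ have the law of $R$ given $R<\infty$, let $R^*_1,\dots,R^*_n$ be copies of $R^*$, and let $E,E_i,E_{ij}$ be $\mathrm{Exp}(1)$ variables, all independent. These can be coupled with the weighted graph so that
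\begin{align*}
\CP_n^{(0)}&=\Gamma_n(R'+R'',E)+o_\PP(1),\\
\CP_n^{(1)}&=\max_{i\le n}\Gamma_n(R'+R_i^*,E_i)+o_\PP(1),\\
\CP_n^{(2)}&=\max_{i<j\le n}\Gamma_n(R_i^*+R_j^*,E_{ij})+o_\PP(1).
\end{align*}
In the lattice case the errors are zero whp.
\end{theorem}

No moment or regularity condition is imposed on $X$, and the errors are additive even when the maxima have very large fluctuations. The theorem reduces the flooding time and the diameter to the extremes of an i.i.d.\ sample.

For light tails we carry out this last step. Let $\rho(x)=\PP_x(\CT\text{ is infinite})$ and $\mu_*(\dd x)=(1-\rho(x))\mu(\dd x)$. Let $T_*$ be the \emph{dual} operator, with kernel $\kappa$ on $L^2(\mu_*)$. Its norm $\nu_*$ lies in $(0,1)$. The Cram\'er condition is that
\begin{equation}\label{eq:cramer}
\nu_*\EE e^{\beta X}=1\quad\text{and}\quad \EE X^2e^{\beta X}<\infty\qquad\text{for some }\beta>0 .
\end{equation}
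Under this condition, let $m_*$ and $\sigma_*^2$ be the mean and variance of the law $\nu_*e^{\beta t}\PP(X\in\dd t)$.

\begin{theorem}[Limit laws for weights and hopcounts]\label{thm:limit}
Assume \eqref{eq:cramer}. For $j=0,1,2$, the sequence $\CP_n^{(j)}-(1/\alpha+j/\beta)\log n$ is tight. If $X$ is non-lattice, then
\[
\left(\frac{\CH_n^{(j)}-\big(\frac1{\alpha m}+\frac j{\beta m_*}\big)\log n}{\sqrt{\big(\frac{\sigma^2}{\alpha m^3}+\frac{j\sigma_*^2}{\beta m_*^3}\big)\log n}},\ \ \CP_n^{(j)}-\Big(\frac1\alpha+\frac j\beta\Big)\log n\right)\xrightarrow{\ d\ }(Z,\CL_j),
\]
where $Z$ is standard normal and independent of $\CL_j$, and
\begin{gather*}
\CL_0=R'+R''+\frac1\alpha\log\frac E{c_X},\qquad
\CL_1=R'+\max_i\Big\{Y_i+\frac1\alpha\log\frac{E_i}{c_X}\Big\},\\
\CL_2=\max_{i<k}\Big\{Y_i+Y_k+\frac1\alpha\log\frac{E_{ik}}{c_X}\Big\}.
\end{gather*}
Here $(Y_i)$ is an independent Poisson process with intensity $A_*\beta e^{-\beta r}\dd r$ on $\mathbb R$, where
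\[
A_*=\lim_{t\to\infty}e^{\beta t}\PP(R^*>t)\in(0,\infty).
\]
\end{theorem}

The maximum in $\CL_1$ has a Gumbel law. In $\CL_2$ the maximizing pair need not consist of the two largest points. Two special cases follow by substitution.

\begin{corollary}
\begin{enumerate}
\item[(i)] For $\mathrm{Exp}(1)$ weights, Theorem \ref{thm:limit} holds with $\alpha=\nu-1$ and $\beta=1-\nu_*$. The asymptotic mean and variance of $\CH^{(j)}_n$ both equal $\big(\frac\nu{\nu-1}+\frac{j\nu_*}{1-\nu_*}\big)\log n$.
\item[(ii)] The diameter of the giant component in the graph metric is
\[
\frac{\log n}{\log\nu}+\frac{2\log n}{\log(1/\nu_*)}+O_\PP(1),
\]
and Theorem \ref{thm:general} with $X=1$ gives its law up to $o(1)$ in total variation.
\end{enumerate}
\end{corollary}

The contribution of this paper is the cases $j=1,2$. The case $j=0$ comes out of the same proof, and in part (i) it agrees with \cite{KK} for homogeneous kernels. We do not treat unbounded kernels or a diverging mean degree.

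\subsection{Sketch of proofs}\label{s:sketch}

The giant component is a 2-core with trees hanging from it. For distinct core vertices $o,o'$, the largest distance between their hanging trees is $d(o,o')$ plus the two heights. This explains the form of $R^*$: the event $\CC$ says that the root is in the core, $D$ is the height, and $R$ measures how slowly a flow leaves the root.

We explore each vertex until its flow has reached many vertices at nearly the same time. For every weight distribution this takes only polylogarithmically many steps. Hence the law of the exploration agrees with that of the branching process up to a \emph{factor} $1+o(1)$, which is accurate enough for events of probability $1/n$. The tail estimates of Section \ref{s:BP} then show that the extreme core vertices lie far from each other and that their number is asymptotically Poisson. This is done in Section \ref{s:embed}.

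In Section \ref{s:connect} we count paths between explored neighborhoods. Janson's inequalities give independent exponential variables for the different pairs. They also give a doubly exponential tail bound, which is strong enough to exclude all other pairs. Section \ref{s:proof} assembles these facts.

\subsection{Related work}\label{s:related}

On the complete graph with exponential weights, Janson \cite{J} showed that the three quantities are asymptotic to one, two and three times $\log n/n$. Bhamidi and van der Hofstad \cite{BH} found the limit law of the diameter there. The form of $\CL_2$, a maximum over pairs of Poisson points with independent noise on each pair, is due to them.

For sparse graphs with exponential weights, the leading order of the flooding time or the diameter was obtained by Ding, Kim, Lubetzky and Peres \cite{DKLP}, by Amini, Draief and Lelarge \cite{ADL} and by Amini and Lelarge \cite{AL}. Mountford and Saliba \cite{MS} obtained it for more general weights. Without weights, the leading order of the diameter was found in \cite{FR} for given degrees and in \cite[Theorem 3.16]{BJR} for finitely many types. Riordan and Wormald \cite{RW} determined its distribution for the Erd\H os--R\'enyi graph. The role of the dual process and of tall hanging trees comes from these papers.

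Typical distances are much better understood. Besides \cite{KK}, we mention Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH11,BHH17} and the recent work of Dey and Kim \cite{DK} on symmetric Markov kernels. Counting paths between two explored neighborhoods, instead of following two flows until they meet, is the approach of Daly, Schulte and Shneer \cite{DSS} for the Erd\H os--R\'enyi graph.

\section{Multi-type branching processes}\label{s:BP}

The operator $T$ is compact and self-adjoint. By Assumption \ref{ass} and the Perron--Frobenius theorem, $\nu$ is a simple eigenvalue, $h>0$ a.e., and all other eigenvalues have smaller modulus. We take the version $h=Th/\nu$.

If $f>0$ a.e., then $\inf Tf>0$, because $\kappa$ is bounded and its row integrals are bounded below. Thus $c\le h\le C$. For some $\theta<1$ the iterated kernels satisfy
\begin{equation}\label{eq:PF}
\kappa^{(k)}(x,y)=\nu^k\big(h(x)h(y)+O(\theta^k)\big)
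\end{equation}
uniformly in $x,y$.

The martingale defining $W$ is bounded in $L^2$, since $\nu\EE e^{-2\alpha X}<1$. So $\EE_xW=h(x)$ and $\EE_xW^2\le C$. By \cite[Sections 5--6]{BJR}, $\rho$ is the only nonzero nonnegative solution of $\rho=1-e^{-T\rho}$, and $\rho>0$ a.e. Therefore $c\le\rho\le1-c$. The function $\PP_x(W>0)$ solves the same equation, so $W>0$ a.s.\ when $\CT$ is infinite.

Given the type of the root, the finite and the infinite branches form independent Poisson processes. In particular $D$ is then independent of $(R,\CC)$. The root with its finite branches is a Poisson branching process $\CT_*$ with mean operator $T_*$. As above, there is a function $g$ with $c\le g\le C$ such that, after increasing $\theta<1$,
\begin{equation}\label{eq:PFdual}
T_*^kf=\nu_*^k\Big(g\int gf\,\dd\mu_*+O(\theta^k\|f\|_\infty)\Big).
\end{equation}

The function $\varphi=\rho/(1-\rho)$ satisfies $T_*\varphi=\log(1+\varphi)\le(1-c)\varphi$. This gives $\nu_*<1$. It also gives $\varepsilon>0$ and $z>1$ with $z\exp(\varepsilon T_*\varphi)\le1+\varepsilon\varphi$. Induction on the number of generations yields $\EE_xz^{|\CT_*|}\le1+\varepsilon\varphi(x)$, and hence
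\begin{equation}\label{eq:size}
\PP_x(|\CT_*|>L)\le Ce^{-cL}.
\end{equation}

If $\CT$ is infinite, follow the unique infinite line of descent until it splits, and call this path the \emph{stem}. An individual of type $x$ has no child with infinite progeny with probability $1-\rho(x)$. Summing over the types along the stem, we get from \eqref{eq:PFdual} that
\begin{equation}\label{eq:stem}
\PP(\text{the stem has $k$ edges},\ R>s)\le C\nu_*^k\,\EE\,\psi(s-X_1-\dots-X_k),
\end{equation}
where $\psi(r)=\sup_x\PP_x(\CC,R>r)$ and the $X_i$ are independent copies of $X$. The same computation shows that the stem is a.s.\ finite.

We need four tail functions:
\begin{gather*}
p(x,t)=\PP_x(D>t),\qquad q(t)=\PP(t<R<\infty),\\
\Psi(t)=\PP(R^*>t),\qquad \Psi^\sharp(t)=\PP(t<R+D<\infty).
\end{gather*}
We also write $p(t)=\sup_xp(x,t)$. The next lemma holds for every $X$.

\begin{lemma}[Comparison of tails]\label{lem:tails}
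Let $x,y\in\mathcal S$ and $t\in\mathbb R$.
\begin{enumerate}
\item[(i)] For $s\ge0$ we have $p(x,t-s)\le Ce^{Cs}p(y,t)$ and $\Psi(t-s)\le Ce^{Cs}\Psi(t)$. Moreover $p(t)\le C\Psi(t)$.
\item[(ii)] For $s\in\mathbb R$ we have $\psi(s)\le Cq(s)^2$ and $\PP(\CC,R>s,R+D>t)\le Cq(s)\Psi^\sharp(t)$.
\item[(iii)] For $L\ge1$ we have $\Psi^\sharp(t)\le L\Psi(t)+Ce^{-cL}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\zeta(x,t)=T_*[\EE p(\cdot,t-X)](x)$ and $\bar p(t)=\int\EE p(y,t-X)\mu(\dd y)$. We have $p=1-e^{-\zeta}$ for $t\ge0$ and $p=1$ for $t<0$. As $\zeta$ is bounded,
\[
c\zeta(x,t)\le p(x,t)\le C\bar p(t)\qquad\text{for all }t.
\]
By \eqref{eq:PF} there is $j\ge2$ with $\kappa^{(j)}\ge c$. Choose $w>0$ with $\PP(X\ge w)>0$. Iterating the lower bound $j$ times gives
\begin{equation}\label{eq:pbar}
\bar p(t-w)\le Cp(y,t).
\end{equation}
So $p(x,t-w)\le Cp(y,t)$, and iteration proves the first claim. The other two follow from the identity $\Psi(t)=\EE[p(x_o,t-R);\CC]$.

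(ii) For an infinite branch $b$, let $R_b$ be the value that $R$ would take if $b$ were the only infinite branch. Then $R\le R_b$. Let $I_x(s)$ be the expected number of infinite branches with $R_b>s$.

With probability $(1-\rho(x))I_x(s)$ there is exactly one infinite branch and it satisfies $R_b>s$. Hence $I_x(s)\le C\PP_x(s<R<\infty)$. Assumption \ref{ass} also gives
\[
I_x(s)=\int\kappa(x,y)\PP_y(s<X+R<\infty)\mu(\dd y)\le C\int I_z(s)\mu(\dd z)\le Cq(s).
\]
Counting ordered pairs of infinite branches, we find $\PP_x(\CC,R>s)\le I_x(s)^2$ and
\[
\PP_x(\CC,R>s,R+D>t)\le I_x(s)\,\EE_xI_x(t-D)\le Cq(s)\PP_x(t<R+D<\infty).
\]

(iii) The marked tree $\CT$ is the local limit of $G$, so it satisfies the mass transport principle \cite{AldL}: the expected mass sent by the root equals the expected mass it receives. Compute $R(v)$, $D(v)$ and $\CC(v)$ by taking $v$ as the root. Let each $v$ with $t<R(v)+D(v)<\infty$ send unit mass to the end $v'$ of its stem.

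Then $\CC(v')$ holds, $R(v)=d(v,v')+R(v')$ and $d(v,v')+D(v)\le D(v')$. So $R^*(v')>t$, and $v$ equals $v'$ or lies in a finite branch of $v'$. It follows that $\Psi^\sharp(t)\le\EE[|\CT_*|;R^*>t]$. Now apply \eqref{eq:size}.
\end{proof}

We recall some renewal theory. Let $S_k$ be a random walk with positive steps of finite mean $m_0$ and variance $\sigma_0^2$, and let $\eta(a)=\min\{k:S_k>a\}$. The overshoot $S_{\eta(a)}-a$ is tight. In the non-lattice case the following holds \cite[Chapter VIII]{S}.
\begin{enumerate}
\item[(R)] As $a\to\infty$, the pair $\big((\eta(a)-a/m_0)/\sqrt{a\sigma_0^2/m_0^3},\ S_{\eta(a)}-a\big)$ converges in law. The two limits are independent, the first is standard normal and the second has a density.
\end{enumerate}
Put $k(t,z)=t/m+z\sqrt{t\sigma^2/m^3}$, and define $k_*(t,z)$ in the same way from $m_*,\sigma_*$. The renewal theorem for the step law $\nu e^{-\alpha t}\PP(X\in\dd t)$ gives
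\begin{equation}\label{eq:renewal}
\sum_k\nu^k\PP(X_1+\dots+X_k\le s)\sim c_Xe^{\alpha s}\qquad(s\to\infty),
\end{equation}
along $\delta\mathbb Z$ in the lattice case. The left side is at most $Ce^{\alpha s}$ for all $s$.

In the non-lattice case, restricting the sum to $k\le k(s,z)$ multiplies the right side by $\Phi(z)$. To see this, apply (R) and the strong Markov property at the level $s-L$. The renewals before that level contribute at most $Ce^{\alpha(s-L)}$, and we let $L\to\infty$.

Let $J$ be the generation of any individual of $\CT_*$ with $t_u=D$.

\begin{lemma}[The Cram\'er case]\label{lem:cramer}
Assume \eqref{eq:cramer}. Then $p(t)\le Ce^{-\beta t}$ for all $t$, $\EE[e^{\beta R};\CC]<\infty$, and $c\le e^{\beta t}\Psi(t)\le C$ for $t\ge0$. If $X$ is non-lattice, there is $A_*\in(0,\infty)$ such that for every $z\in(-\infty,\infty]$,
\[
e^{\beta t}\,\PP\big(R^*>t,\ J\le k_*(t,z)\big)\to A_*\Phi(z)\qquad(t\to\infty).
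\]
\end{lemma}

\begin{proof}
Under $\PP_*$ let $S_k$ have step law $\nu_*e^{\beta t}\PP(X\in\dd t)$. For $a\ge0$, let $\Lambda_a$ be the set of $u\in\CT_*$ that are the first in their line of descent with $t_u>a$. The weights are independent of the types, so with $\eta=\eta(a)$,
\begin{equation}\label{eq:mto}
\EE_x\sum_{u\in\Lambda_a}f(x_u,t_u,|u|)=\EE_*\Big[e^{-\beta S_\eta}\,\nu_*^{-\eta}\,\big(T_*^\eta f(\cdot,S_\eta,\eta)\big)(x)\Big].
\end{equation}
Taking $f=1$ gives $c\le e^{\beta a}\EE_x|\Lambda_a|\le C$. In particular $p(t)\le Ce^{-\beta t}$.

For $t\ge a$, let $Q$ count the $u\in\Lambda_a$ whose subtree reaches beyond distance $t$ from the root. Then $p(x,t)=\PP_x(Q\ge1)$. By \eqref{eq:mto}, the descendants of an individual $w$ with $t_w\le a$ contribute at most $Ce^{-\beta(t-t_w)}$ to $Q$ in expectation. Summing over the last common ancestor gives
\begin{equation}\label{eq:second}
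\EE_xQ(Q-1)\le Ce^{-\beta t}\sum_k\EE_*\big[e^{-\beta(t-S_k)};S_k\le a\big]\le Ce^{-\beta t}e^{-\beta(t-a)}.
\end{equation}
With $a=t$, the second moment method yields $p(x,t)\ge ce^{-\beta t}$ for $t\ge0$.

Now let $X$ be non-lattice and take $a=t-L$. By \eqref{eq:mto} and \eqref{eq:PFdual},
\[
e^{\beta t}\EE_xQ=g(x)\,\EE_*\Big[e^{\beta(t-S_\eta)}\int g(y)p(y,t-S_\eta)\mu_*(\dd y)\Big]+o(1).
\]
The expression in brackets is a bounded, a.e.\ continuous function of the overshoot. By (R), the right side converges to $g(x)b_L$ for some $b_L$. If we count only those $u$ with $|u|\le k_*(t,z)$, the limit is $g(x)b_L\Phi(z)$.

By \eqref{eq:size}, the probability that some $u\in\Lambda_a$ has more than $t^{1/4}$ descendants is $o(e^{-\beta t})$. So $J$ may be replaced by $|u|$ when $Q=1$. Letting $L\to\infty$ and using \eqref{eq:second}, we obtain $b>0$ with
\begin{equation}\label{eq:Dtail}
e^{\beta t}\PP_x\big(D>t,\ J\le k_*(t,z)\big)\to b\,g(x)\Phi(z).
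\end{equation}

It remains to control $R$, for lattice or non-lattice $X$. By \eqref{eq:stem} and Lemma \ref{lem:tails}(ii),
\[
q(s)\le C\sum_{k\ge0}\nu_*^k\,\EE\,q(s-X_1-\dots-X_k)^2 .
\]
Fix $\beta'\in(\beta/2,\beta)$, so that $\sum_k(\nu_*\EE e^{\beta'X})^k<\infty$. Put $B(a)=\sup_{s\le a}e^{\beta's}q(s)$, which is finite. Since $q(r)\to0$, for every $\varepsilon>0$ we have $q(r)^2\le\varepsilon q(r)+C_\varepsilon e^{-\beta'r}$ for all $r$. Thus $B(a)\le C(\varepsilon B(a)+C_\varepsilon)$, and a small $\varepsilon$ shows that $B$ is bounded.

Hence $\psi(s)\le Ce^{-2\beta's}$ and $\EE[e^{\beta R};\CC]<\infty$. The bounds on $\Psi$ now follow from $\Psi(t)=\EE[p(x_o,t-R);\CC]$ and Lemma \ref{lem:tails}(i). Dominated convergence in \eqref{eq:Dtail} proves the last claim, with $A_*=b\,\EE[g(x_o)e^{\beta R};\CC]$.
\end{proof}

\section{Embedding the branching process into the IHRG}\label{s:embed}

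\subsection{The exploration}

Put
\[
\ell=\lceil\log n\rceil,\qquad M=\ell^{10},\qquad N=\ell^{40}.
\]
We explore $G$ or $\CT$ from a root $o$. To \emph{expand} a discovered vertex means to reveal its edges to all undiscovered vertices. The new neighbors become its children. We write $t_u$ for the weight of the resulting tree path from $o$ to $u$. The \emph{frontier} is the set of discovered vertices that have not been expanded. Ties are broken by i.i.d.\ uniform marks on the vertices, which we treat as part of the types.

\emph{Phase 1.} Expand $o$. Then explore its branches one after another, breadth first. Each is explored until it is exhausted or $\ell^2$ of its vertices have been expanded. An exhausted branch is called \emph{dead}.

\emph{Phase 2.} If the frontier is empty, stop. Otherwise let $\tau$ be the least $t_u$ in the frontier, and put
\[
Y=\sum_{u\text{ in the frontier}}h(x_u)e^{-\alpha(t_u-\tau)}.
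\]
If $Y\ge M$, stop and say that $o$ is \emph{launched}. If not, expand a frontier vertex with $t_u=\tau$ and repeat.

The exploration is \emph{aborted} if some vertex has more than $\ell^2$ children or Phase 2 takes more than $M^3$ steps. Otherwise it produces a marked tree with at most $N$ vertices, the \emph{view} of $o$. We use three more terms.
\begin{itemize}
\item A view is \emph{forked} if at least two of its branches are not dead.
\item A view is \emph{acyclic} if $G$ has no further edge between its vertices.
\item Several views are \emph{separated} if they are acyclic, disjoint, and not joined by any edge.
\end{itemize}

For launched $o$, let $\hD_o$ be the largest $t_u$ in a dead branch, or $0$ if there is none. Put
\[
\hW_o=\sum_{u\text{ in the frontier}}h(x_u)e^{-\alpha t_u},\qquad \hR_o=-\frac1\alpha\log\hW_o .
\]
Since $\hW_o=e^{-\alpha\tau}Y$ and $M\le Y\le CN$, we have
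\begin{equation}\label{eq:share}
e^{-\alpha t_u}\le\hW_o/M\ \text{ on the frontier},\qquad 0\le\tau\le\hR_o+C\log\ell .
\end{equation}

\begin{lemma}[Views]\label{lem:views}
\begin{enumerate}
\item[(i)] Explore successively from a fixed number of given vertices, each time avoiding the other roots and the earlier views. On outcomes that are not aborted, the joint law of the views has density $1+O(N^2/n)$ with respect to that of independent views in $\CT$.

Given the views, the remaining types are i.i.d.\ with density $1+O(N/n)$ with respect to $\mu$. Given also these types, the unexamined pairs are independent with their original law. In particular, the views are separated with conditional probability $1-O(N^2/n)$. All of this remains true if $O(N)$ vertices are deleted beforehand.
\item[(ii)] An exploration of $G$ or $\CT$ is aborted with probability $O(n^{-10})$.
\item[(iii)] In $\CT$, the dead branches are exactly the finite ones, except with probability $O(n^{-10})$. Given a launched view, for $0<\varepsilon\le1$,
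\[
\PP(R>\hR+\varepsilon)\le e^{-c\varepsilon^2M},\qquad \PP(|R-\hR|>\varepsilon)\le C/(\varepsilon^2M).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given the past, the undiscovered types are i.i.d., with density proportional to $\prod_v(1-\kappa(x_v,\cdot)/n)$, the product being over the expanded vertices. This density is $1+O(N/n)$. So the children of the next expanded vertex $v$ form a binomial process with $n-O(N)$ trials and intensity $(1+O(N/n))\kappa(x_v,\cdot)\mu$. On configurations with at most $\ell^2$ points, its density with respect to the Poisson process is $1+O(\ell^2N/n)$. There are $O(N/\ell^2)$ expansions.

(ii) A given vertex has more than $\ell^2$ children with probability at most $e^{-c\ell^2}$. By (i), it remains to bound the length of Phase 2 in $\CT$.

Expanding $v$ in Phase 2 either empties the frontier or adds to $Y$ at least
\[
\xi=\sum_{u\text{ child of }v}h(x_u)e^{-\alpha(t_u-t_v)}-h(x_v),
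\]
because $\tau$ can only increase. Given the past, $\xi$ has mean zero, variance in $[c,C]$ and fourth moment at most $C$. If the exploration has stopped, we continue the sequence with independent variables of the same kind.

The sum of $K$ consecutive increments is centered. Its second moment is at least $cK$, and its fourth moment is at most $CK^2$ by Burkholder's inequality. So it exceeds $c\sqrt K$ with probability at least $c$. Hence every block of $CM^2$ steps ends Phase 2 with conditional probability at least $c$, and Phase 2 outlasts $M^3$ steps with probability at most $e^{-cM}$.

(iii) The first claim follows from \eqref{eq:size}. Given the view, $W=\sum_ue^{-\alpha t_u}W_u$, summed over the frontier. The $W_u\ge0$ are independent, with mean $h(x_u)$ and bounded second moment. By \eqref{eq:share}, the second moments of the summands add up to at most $C\hW^2/M$. Now apply Chebyshev's inequality, and the bound
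\[
\PP\Big(\sum Z_i\le\sum\EE Z_i-a\Big)\le\exp\Big(-a^2\Big/2\sum\EE Z_i^2\Big),
\]
which holds for independent nonnegative $Z_i$.
\end{proof}

By (i) and (iii), for a given vertex of $G$,
\begin{align}
\PP(\text{launched},\ \hR+\hD>t)&\le C\Psi^\sharp(t-1)+Cn^{-10},\label{eq:tr1}\\
\PP(\text{launched, forked},\ \hR>s,\ \hR+\hD>t)&\le C\,\PP(\CC,R>s-1,R+D>t-1)+Cn^{-10}.\label{eq:tr2}
\end{align}
From now on we discard the event that some exploration is aborted.

A \emph{hanging tree at $o$} is a tree that is cut off from $o$ by deleting one edge at $o$. Its \emph{height} is the largest distance from $o$ to its vertices. The proof of Lemma \ref{lem:views}(i) also shows the following. The probability that given edges cut off disjoint hanging trees, each with at most $N$ vertices and with prescribed properties, is at most a product with one factor for each edge. That factor is $C/n$ times the probability of the corresponding property for a finite branch whose top vertex has type law $\mu$. By \eqref{eq:pbar}, requiring height greater than $t$ gives a factor at most $Cp(t)/n$.

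Whp all degrees are at most $\ell^2$. A hanging tree with more than $\ell^2$ vertices then contains one whose size lies in $(\ell^2,\ell^4+1]$. So \eqref{eq:size} shows that
\begin{equation}\label{eq:hang}
\text{whp every hanging tree has at most $\ell^2$ vertices.}
\end{equation}
On this event the hanging trees at a launched vertex $o$ are dead branches, so their heights are at most $\hD_o$. In an acyclic view, conversely, every dead branch is a hanging tree. Thus an acyclic view of a vertex in the 2-core is forked.

\subsection{The extreme vertices}

Fix $K\ge1$. From here on, constants may depend on $K$. Define
\[
t_n=\sup\{t:\Psi(t)\ge K/n\},\qquad a_n=\lceil(\log\ell)^2\rceil,\qquad t_n^-=t_n-a_n .
\]
By Lemma \ref{lem:tails}(i) and (iii),
\begin{equation}\label{eq:quant}
\Psi(t_n-1)\ge\frac Kn,\qquad \Psi(t_n-s)\le\frac{Ce^{Cs}}n\ \ (s\ge0),\qquad \Psi^\sharp(t_n^--1)\le n^{-1+o(1)}.
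\end{equation}

Let $s_n=\inf\{s:q(s)\le n^{-1/10}\}$ and $b_n=t_n^--s_n-1$. Then $q(s_n)\le n^{-1/10}\le\PP(s_n\le R<\infty)$. Lemma \ref{lem:tails}(i) gives
\[
\Psi^\sharp(t_n^--1)\ge\EE[p(x_o,b_n);s_n\le R<\infty]\ge c\,p(b_n)\,n^{-1/10}.
\]
Therefore
\begin{equation}\label{eq:tall}
p(b_n)\le n^{-9/10+o(1)} .
\end{equation}
In particular, $b_n$ and $t_n^-$ are nonnegative for large $n$; for $t_n^-$ use $p(t_n^-)\le C\Psi(t_n^-)$.

For $0\le s\le a_n$, let $\CO_s=\CO_s(G)$ be the set of vertices whose view is launched, forked and acyclic, and satisfies
\[
\hR+\hD>t_n-s\qquad\text{and}\qquad\hD>b_n .
\]
By \eqref{eq:tr2} and \eqref{eq:quant}, a given vertex lies in $\CO_s$ with probability at most $Ce^{Cs}/n$.

\begin{lemma}[Extreme vertices]\label{lem:extreme}
\begin{enumerate}
\item[(i)] Whp, for all $s\le a_n$, every launched vertex of the 2-core with $\hR+\hD>t_n-s$ lies in $\CO_s$.
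\item[(ii)] Whp no vertex has two hanging trees of height greater than $t_n^-$.
\item[(iii)] The expected number of pairs of distinct vertices of $\CO_{a_n}$ whose views are not separated tends to zero.
\item[(iv)] Fix $s$ and put $\lambda_n=\EE|\CO_s|$. For every deterministic set $U$ of $O(N)$ vertices,
\[
\PP(\CO_s(G-U)=\emptyset)=e^{-\lambda_n}+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A counterexample has $\hR+\hD>t_n^-$. Either its view is not acyclic, or its view is forked with $\hR>s_n+1$. By Lemma \ref{lem:views}(i), \eqref{eq:tr1} and \eqref{eq:quant}, the expected number of vertices of the first kind is at most $n\cdot n^{-1+o(1)}\cdot CN^2/n$. By \eqref{eq:tr2} and Lemma \ref{lem:tails}(ii), the expected number of the second kind is at most $Cn\,q(s_n)\Psi^\sharp(t_n^--1)+o(1)$. Both bounds tend to zero.

(ii) By \eqref{eq:hang} we may restrict to trees with at most $\ell^2$ vertices. The expected number of such vertices is then at most $Cn\,p(t_n^-)^2\le n^{-1+o(1)}$.

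(iii) Let $o\ne o'$ lie in $\CO_{a_n}$. Each has a hanging tree with at most $\ell^2$ vertices and height greater than $b_n$. A vertex inside such a tree has at most one branch that is not dead, so it is not forked. Hence neither tree contains $o$ or $o'$, and it follows that the two trees are disjoint.

The expected number of configurations consisting of $o$, $o'$ and two such trees is at most $Cn^2p(b_n)^2$. Given the two trees, explore from $o$ and then from $o'$. The views meet or are joined by an edge only if one of $O(N^2)$ previously unexamined pairs is an edge. This has probability $O(N^2/n)$. The expectation in (iii) is therefore at most $CN^2n\,p(b_n)^2$, which tends to zero by \eqref{eq:tall}.

(iv) We first note that $\CO_s(G)=\CO_s(G-U)$ whp. Indeed, both sets have bounded expected size. By symmetry, a view in $G$ meets $U$ with probability $O(N^2/n)$. A view in $G-U$ has an edge to $U$ with probability $O(N^2/n)$. All other views are the same in the two graphs.

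So it suffices to treat $U=\emptyset$. For $j\ge1$,
\[
j\,\PP(|\CO_s|=j)=n\,\PP\big(1\in\CO_s,\ |\CO_s\setminus\{1\}|=j-1\big).
\]
Let $U_1$ be the vertex set of the view of $1$. On the right we may replace $\CO_s\setminus\{1\}$ by $\CO_s(G-U_1)$ at a cost $o(1)$. The views of $\CO_s\setminus\{1\}$ that meet $U_1$ are accounted for by (iii). Given the view of $1$, the probability that a view of $\CO_s(G-U_1)$ has an edge to $U_1$ is $O(N^2/n)$.

Given the view of $1$, the types in $G-U_1$ are i.i.d.\ with density $1+O(N/n)$. Their joint law is thus within $O(N/\sqrt n)$ of the product of copies of $\mu$ in total variation. By the first paragraph, $|\CO_s(G-U_1)|$ then has the law of $|\CO_s|$ up to $o(1)$. Hence
\[
j\,\PP(|\CO_s|=j)=\lambda_n\PP(|\CO_s|=j-1)+o(1).
\]
Since $\lambda_n$ is bounded, $|\CO_s|$ is tight and the claim follows.
\end{proof}

\section{Connection time}\label{s:connect}

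Let $H$ be a weighted graph built like $G$ on $n-O(N)$ vertices, with edge probabilities $\kappa/n$. We allow the common law of its types to have density $1+O(N/n)$ with respect to $\mu$.

A \emph{source} is a set $A$ of at most $N$ further vertices, with given types and times $t_u$, such that
\[
e^{-\alpha t_u}\le 2W_A/M\quad\text{for all }u\in A,\qquad\text{where }W_A=\sum_{u\in A}h(x_u)e^{-\alpha t_u}.
\]
In the lattice case all times and thresholds below lie in $\delta\mathbb Z$. Disjoint sources are joined to $H$ by independent weighted edges, by the rule of the model.

An \emph{$A$--$B$ path} is a self-avoiding path from some $u\in A$ to some $v\in B$ whose interior is nonempty and lies in $H$. Its \emph{cost} is its weight plus $t_u+t_v$. Let $d_H(A,B)$ be the least cost, and put
\[
\lambda_{AB}(t)=c_XW_AW_Be^{\alpha t}/n .
\]

\begin{proposition}[Connecting sources]\label{prop:sources}
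The following hold uniformly in the sources.
\begin{enumerate}
\item[(i)] $\PP(d_H(A,B)>t)\le C\exp(-c\min\{\lambda_{AB}(t),\ell^3\})+n^{-10}$.
\item[(ii)] For a fixed number of sources, and thresholds $t_{ab}$ with $\lambda_{ab}=\lambda_{A_aA_b}(t_{ab})$ bounded,
\[
\PP\big(d_H(A_a,A_b)>t_{ab}\text{ for all }a<b\ \big|\ H\big)=\exp\Big(-\sum_{a<b}\lambda_{ab}\Big)+o_\PP(1).
\]
\item[(iii)] Let $X$ be non-lattice. Split the paths of each pair into finitely many classes, according to the interval $(k(\ell/\alpha,z),k(\ell/\alpha,z')]$ that contains their number of edges. Then (ii) holds with a separate threshold for each class, the rate of a class being multiplied by $\Phi(z')-\Phi(z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Conditioning on the types.} Put $(T_Hf)(x)=n^{-1}\sum_{i\in H}\kappa(x,x_i)f(x_i)$. By Hoeffding's inequality, with probability at least $1-n^{-10}$,
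\[
|T_Hf(x)-Tf(x)|\le n^{-1/3}\|f\|_\infty
\]
for all types $x$ that occur in $H$ or in a source, and for all $f$ among $h$ and $\kappa^{(k)}(\cdot,x_v)$ with $k\le\ell^2$ and $v$ in a source. We fix such types.

Then $T_Hh\le\nu(1+Cn^{-1/3})h$. So the expected number of $k$-edge paths between two given vertices, with interior in $H$, is at most
\begin{equation}\label{eq:walks}
C\nu^k(1+Cn^{-1/3})^k/n .
\end{equation}
Next use $T_H^{k}-T^k=\sum_{i<k}T_H^i(T_H-T)T^{k-1-i}$ and \eqref{eq:PF}. For source vertices $u,v$ and $2\le k\le\ell^2$, the expected number of such paths is
\begin{equation}\label{eq:paths}
n^{-1}\nu^k\big(h(x_u)h(x_v)+O(\theta^k+n^{-1/4})\big).
\end{equation}
Here the walks with a repeated vertex have been discarded; by \eqref{eq:walks} they contribute $O(k^2\nu^k/n^2)$.

\emph{First moment.} By monotonicity we may assume in (i) that $\lambda=\lambda_{AB}(t)\le C\ell^4$. For $u\in A$ and $v\in B$ put $s=t-t_u-t_v$. The definition of a source gives $e^{\alpha s}\le C\lambda n/M^2\le n$.

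Paths with more than $\ell^2$ edges are negligible. This follows from \eqref{eq:walks} and the bound $\PP(X_1+\dots+X_k\le s)\le e^{\gamma s}(\EE e^{-\gamma X})^k$ with $\gamma$ large. The pairs $(u,v)$ with $e^{\alpha s}\le n/N^3$ contribute $O(1/N)$, both to the expected number of paths and to $\lambda$. For all other pairs $s=\ell/\alpha+O(\log\ell)$.

Let $Z_{AB}$ be the number of $A$--$B$ paths with at most $\ell^2$ edges and cost at most $t$. By \eqref{eq:paths} and \eqref{eq:renewal},
\[
\EE Z_{AB}=(1+o(1))\lambda+o(1).
\]
The term $O(\theta^k)$ in \eqref{eq:paths} contributes $o(e^{\alpha s})$ to the sum over $k$, by dominated convergence. The restricted form of \eqref{eq:renewal} gives the factors in (iii).

\emph{Overlaps.} Let $Z$ be the total count over all pairs of sources and all classes, and let $\bar\lambda$ be the sum of the corresponding values $\lambda_{AB}(t)$. Condition on a counted path $\pi$ and its weights. We bound the expected number of other counted paths $\pi'$, say from $A'$ to $B'$ with threshold $t'$, that share an edge with $\pi$.

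Such a path consists of subpaths of $\pi$ and $j\ge1$ runs of new edges. The probability that it is counted is at most
\[
e^{\alpha(t'-t_{u'}-t_{v'})}\prod_{\text{new edges }ik}\frac{\kappa(x_i,x_k)}n\,\EE e^{-\alpha X},
\]
where $u',v'$ are its endpoints. By \eqref{eq:walks}, summing over one run with given ends gives at most $C\ell^2/n$. There are at most $C\ell^4$ choices for each shared subpath, and at most $j+1$ such subpaths.

If $j=1$, the shared edges form an initial or a final segment of $\pi'$, or both. So one endpoint of $\pi'$ is an endpoint of $\pi$, and the sum over that endpoint gains a factor $C/M$. There are at most $C\ell^4$ choices for the two segments together. The expected number of paths $\pi'$ is therefore at most
\[
C\bar\lambda\Big(\frac{\ell^6}M+n\ell^4\sum_{j\ge2}\Big(\frac{C\ell^6}n\Big)^j\Big)\le C\bar\lambda\ell^{-4}.
\]
Let $\Delta$ be the expected number of ordered pairs of distinct counted paths that share an edge. We have shown that $\Delta\le C\bar\lambda\ell^{-4}\EE Z$.

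\emph{Conclusion.} Give absent edges the weight $\infty$. Then $Z$ counts decreasing events in a product space. For such events Janson's inequalities hold in the form
\[
\PP(Z=0)\le\min\Big\{e^{-\EE Z+\Delta/2},\ \exp\Big(-\frac{(\EE Z)^2}{2(\EE Z+\Delta)}\Big)\Big\};
\]
see \cite{RWa}. The second bound proves (i).

Each event has probability $O(n^{-2})$, so Harris' inequality gives $\PP(Z=0)\ge e^{-(1+o(1))\EE Z}$. With the first bound, this proves (ii) and (iii) without the conditioning on $H$.

Finally, attach two independent copies of all the sources to the same $H$, and impose the thresholds within each copy. The unconditional statement for this doubled system shows that the second moment of the conditional probability is the square of its mean, up to $o(1)$. This proves the conditional statements.
\end{proof}

By \eqref{eq:share}, the frontier of a launched view is a source.

\begin{corollary}\label{cor:true}
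Condition on a fixed number of separated launched views. Take their frontiers as sources, and let $H$ be the graph outside the views. Then Proposition \ref{prop:sources} holds with the true distances between the roots in place of $d_H$.
\end{corollary}

\begin{proof}
We have $d(o,o')\le d_H(A,B)$, so (i) is immediate. For (ii) and (iii), consider a path from $o$ to $o'$. It first leaves the views at some $u\in A$, after weight $t_u$. It enters them for the last time at some $v\in B$, with weight $t_v$ remaining. We must exclude paths that make $j\ge2$ excursions through $H$.

Put $\alpha'=\alpha+1/\ell$ and fix the types as above. By \eqref{eq:walks}, the expected sum of $e^{-\alpha'\cdot\text{weight}}$ over excursions with given ends is at most $C\ell/n$. Between two consecutive excursions there are $O(N^2)$ choices of ends. Also $t-t_u-t_v\le\ell/\alpha$, so that $e^{\alpha'(t-t_u-t_v)}\le Ce^{\alpha(t-t_u-t_v)}$. The expected number of such sequences of excursions with total cost at most $t$ is therefore at most
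\[
Cn\lambda_{AB}(t)\sum_{j\ge2}(CN^2\ell/n)^j=o(1).\qedhere
\]
\end{proof}

For distinct launched vertices define the \emph{delay}
\[
\Theta(o,o')=d(o,o')-\hR_o-\hR_{o'}-\alpha^{-1}\log n .
\]
The next bound covers all pairs, including those whose views overlap.

\begin{proposition}[Uniform bound]\label{prop:uniform}
Whp $\Theta(o,o')\le C\log\ell$ for all distinct launched vertices $o,o'$. Whp the largest component is the set of launched vertices.
\end{proposition}

\begin{proof}
Fix $o,o'$ and run both explorations in $G$, allowing them to overlap. The vertices outside both views form a graph $H$ as above, and the pairs with no expanded endpoint are unexamined.

Let $A$ be the set of frontier vertices $u$ of $o$ that satisfy $t_u\le\hR_o+\ell/(10\alpha)$ and were not expanded in Phase 1 from $o'$. The first restriction removes a fraction at most $CNn^{-1/10}$ of $\hW_o$. By \eqref{eq:share}, the second removes a fraction at most $C\ell^4/M$. So $W_A\ge\hW_o/2$, and $A$ is a source. Define $B$ in the same way with the roles exchanged.

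A vertex expanded in Phase 2 from $o'$ is within distance $\hR_{o'}+C\log\ell$ of $o'$, by \eqref{eq:share}. Suppose that $A$ contains such a vertex, or that the symmetric statement holds for $B$, or that $A\cap B\ne\emptyset$. Then $d(o,o')\le\hR_o+\hR_{o'}+\ell/(4\alpha)$, and the delay is negative.

In the remaining case $A$ and $B$ are disjoint sources whose edges to $H$ are unexamined. Proposition \ref{prop:sources}(i), with $\lambda_{AB}(t)$ of order $\ell^4$, shows that $\Theta(o,o')\le C\log\ell$ except with probability $O(n^{-10})$. A union bound proves the first claim.

Thus whp all launched vertices are connected. By Lemma \ref{lem:views} with one and with two roots, their number is $n\int\rho\,\dd\mu+o_\PP(n)$. A vertex that is not launched has exhausted its component, which therefore has at most $N$ vertices. The second claim follows.
\end{proof}

\section{Proof of main results}\label{s:proof}

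\subsection{Proof of Theorem \ref{thm:general}}

By Proposition \ref{prop:uniform}, we may take $v_1,v_2$ uniform in $\{1,\dots,n\}$ and condition at the end on both being launched. The probability of this event has a positive limit.

We compare $G$ with an \emph{ideal model}, which consists of $n+2$ independent copies of $\CT$. Two of them correspond to $v_1$ and $v_2$. Among the other $n$, let $\CI_s$ be the set of those whose view satisfies the conditions defining $\CO_s$. To each pair of launched trees we assign the distance $\Gamma_n(\hR+\hR',E)$, using independent $\mathrm{Exp}(1)$ variables. Delays are defined as in $G$.

\medskip\noindent
\emph{Step 1: coupling the extreme vertices.} Fix $K$, $s$ and a partition of $\mathbb R$ into finitely many intervals. Define the \emph{data} to be
\begin{itemize}
\item the unlabeled views of $v_1$ and $v_2$;
\item the unlabeled views of the vertices of $\CO_s$, in random order;
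\item for each pair of these vertices that are launched, the interval containing its delay.
\end{itemize}
We claim that the law of the data is within $o(1)$, in total variation, of its law in the ideal model.

Whp these views are separated, by Lemmas \ref{lem:views}(i) and \ref{lem:extreme}(iii). Let $\mathcal B$ be a set of data with $|\CO_s|=j$. By symmetry we may give $v_1,v_2$ the labels $n-1,n$. Then
\[
\PP(\text{data}\in\mathcal B)\le\frac{n^j}{j!}\,\PP\big(\CO_s=\{1,\dots,j\},\ \text{separated},\ \text{data}\in\mathcal B\big)+o(1),
\]
where on the right the views are listed in the natural order.

Separated views coincide with the successive explorations of Lemma \ref{lem:views}(i). So their law is at most $1+o(1)$ times that of independent views in $\CT$. Also, $n^j$ times the probability that the first $j$ views satisfy the conditions of $\CO_s$ is bounded.

Condition on these views, with total vertex set $U$, and let $H=G-U$. If $\CO_s=\{1,\dots,j\}$, then either $\CO_s(H)=\emptyset$ or a view of $\CO_s(H)$ has an edge to $U$. The second event has conditional probability $o(1)$. The first has conditional probability $e^{-\lambda_n}+o(1)$ by Lemma \ref{lem:extreme}(iv), since the types in $H$ are within $o(1)$ of i.i.d.\ $\mu$ in total variation.

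The first event depends only on $H$. By Corollary \ref{cor:true}, the conditional law of the delay intervals given $H$ is the ideal one, up to $o_\PP(1)$. Moreover, $|\CI_s|$ is binomial with mean $\lambda_n+o(1)$. Altogether,
\[
\PP(\text{data}\in\mathcal B)\le\PP(\text{ideal data}\in\mathcal B)+o(1),
\]
uniformly in $\mathcal B$. Both laws are probability measures and $|\CO_s|$ is tight, so the claim follows.

Now refine the partition slowly. We obtain a coupling in which whp the views agree and the delays differ by $o_\PP(1)$.

\medskip\noindent
\emph{Step 2: passing from views to trees.} In the ideal model, Lemma \ref{lem:views}(iii) gives $R_i^*=\hR_i+\hD_i+o_\PP(1)$ for $i\in\CI_s$. It also gives $R=\hR+o_\PP(1)$ for the trees of $v_1$ and $v_2$ when they are launched. Whp these two trees are launched if and only if they are infinite.

The same lemma and the proof of Lemma \ref{lem:extreme}(i) show that whp $R_i^*\le t_n-s+1$ for all $i\notin\CI_s$.

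In the lattice case $\hD\in\delta\mathbb Z$, so it can be moved inside $\Gamma_n$. A change of size $o_\PP(1)$ in the first argument of $\Gamma_n$ then whp has no effect, because $\log E$ has a bounded density.

Define
\begin{align*}
\CP^{(1)}_{n,s}&=\max_{o\in\CO_s}\{d(v_1,o)+\hD_o\},\\
\CP^{(2)}_{n,s}&=\max_{o\ne o'\in\CO_s}\{\hD_o+d(o,o')+\hD_{o'}\}.
\end{align*}
We have proved the assertion of the theorem for $\CP_n^{(0)}$. We have also proved it jointly for $\CP^{(1)}_{n,s}$ and $\CP^{(2)}_{n,s}$, with the maxima in the theorem restricted to $\CI_s$.

\medskip\noindent
\emph{Step 3: the other vertices do not matter.} Fix $\varepsilon>0$. By \eqref{eq:quant}, we can choose $K$ so that, with probability at least $1-\varepsilon$, at least two of the $R_i^*$ exceed $t_n-1$. Call $\hR_o+\hD_o$ the \emph{mark} of $o$. Let $s\ge3$ be an integer, and let $r_1\ge r_2$ be the two largest marks in $\CO_s$. By Steps 1 and 2, $r_2>t_n-2$ with probability at least $1-\varepsilon-o(1)$.

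If $s$ is large, the delay of the corresponding pair exceeds $-s/4$ with probability at least $1-\varepsilon-o(1)$. On these events,
\begin{equation}\label{eq:lower}
\CP^{(2)}_{n,s}\ge\alpha^{-1}\log n+r_1+t_n-2-s/4 .
\end{equation}
Dead branches of separated views are hanging trees, so whp $\CP_n^{(2)}\ge\CP^{(2)}_{n,s}$.

For the reverse inequality, note that by \eqref{eq:hang} every vertex of the largest component is a 2-core vertex $o$ or lies in a hanging tree at such a vertex. Its distance to $o$ is at most $\hD_o$. By Lemma \ref{lem:extreme}(i), all marks in the 2-core of this component are at most $r_1$.

Take two vertices attached to core vertices $o,o'$. If $o\ne o'$, their distance is at most $\alpha^{-1}\log n+\Theta(o,o')$ plus the two marks. If both $o$ and $o'$ lie in $\CO_s$, this is at most $\CP^{(2)}_{n,s}$. Three cases remain.

\smallskip
(a) \emph{$o\ne o'$, and the smaller mark is at most $t_n^-$.} By Proposition \ref{prop:uniform}, the distance is at most $\alpha^{-1}\log n+r_1+t_n-a_n+C\log\ell$. This is below the bound in \eqref{eq:lower}.

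\smallskip
(b) \emph{$o\ne o'$, and the smaller mark lies in $(t_n-k-1,t_n-k]$ for an integer $k\in[s,a_n)$.} Then $o,o'\in\CO_{k+1}$, and their views are separated by Lemma \ref{lem:extreme}(iii). If $s>8$, the distance can reach the bound in \eqref{eq:lower} only when $\Theta(o,o')>k/2$. By Lemma \ref{lem:views}(i) and Corollary \ref{cor:true}, the expected number of such pairs is at most
\begin{equation}\label{eq:sum}
\sum_{s\le k<a_n}Ce^{Ck}\Big(\exp\big(-c\min\{e^{\alpha k/2},\ell^3\}\big)+n^{-10}\Big).
\end{equation}
For large $s$ this is at most $\varepsilon+o(1)$.

\smallskip
(c) \emph{$o=o'$.} The path between the two vertices splits, at its point closest to $o$, into two parts. Each part is trivial or lies in a hanging tree at that point, and these trees are different. By Lemma \ref{lem:extreme}(ii), one part has weight at most $t_n^-$. The other has weight at most $\hD_o$, and $\hD_o\le r_1+C\log\ell$ by \eqref{eq:share}. The sum is again below the bound in \eqref{eq:lower}.

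\smallskip
Hence $\CP_n^{(2)}=\CP^{(2)}_{n,s}$ with probability at least $1-3\varepsilon-o(1)$.

For the flooding time we argue in the same way. In place of \eqref{eq:lower} we have
\[
\CP^{(1)}_{n,s}\ge\alpha^{-1}\log n+\hR_{v_1}+t_n-2-s/4,
\]
and a vertex attached to $o$ is within distance $d(v_1,o)+\hD_o$ of $v_1$. Whp the view of $v_1$ is separated from all views of $\CO_{a_n}$, since $\EE|\CO_{a_n}|=n^{o(1)}$. So the arguments of (a) and (b) apply to the pairs $(v_1,o)$, and they cover all $o\notin\CO_s$ other than $v_1$. If $v_1$ is itself in the core, its own hanging trees have height $\hD_{v_1}=O_\PP(1)$. This is below the bound above, because $t_n\ge a_n$ and $\hR_{v_1}\ge-C\log\ell$.

In the ideal model, \eqref{eq:quant} and the exact law of $E$ give the bound \eqref{eq:sum}, with the sum over all $k\ge s-1$ and without the error terms. So there too the maxima may be restricted to $\CI_s$, except with probability $O(\varepsilon)$.

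For each $\varepsilon$ we thus have a coupling in which, for large $n$, the three errors are at most $\varepsilon$ with probability $1-O(\varepsilon)$. Letting $\varepsilon$ tend to zero slowly proves the theorem. In the lattice case both sides lie in $\delta\mathbb Z$, so whp they are equal. \qed

\subsection{Proof of Theorem \ref{thm:limit}}

By Lemma \ref{lem:cramer}, $t_n=\beta^{-1}\log n+O(1)$, and the two largest $R_i^*$ are $\beta^{-1}\log n+O_\PP(1)$. Tightness now follows from Theorem \ref{thm:general} and Step 3.

Let $X$ be non-lattice. By Lemma \ref{lem:cramer}, the point process
\[
\left(R_i^*-\frac{\log n}\beta,\ \ \frac{J_i-\log n/(\beta m_*)}{\sqrt{\sigma_*^2\log n/(\beta m_*^3)}}\right)_{i\le n}
\]
converges to $(Y_i,Z_i)_i$, where the $Z_i$ are i.i.d.\ standard normal and independent of $(Y_i)$. By \eqref{eq:sum}, the maxima in Theorem \ref{thm:general} are attained, with probability close to one, among a bounded number of top points. They therefore converge after centering, which gives the limits $\CL_j$. In the limit the maximizing index or pair is a.s.\ unique.

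It remains to count edges. Whp a path realizing $\CP_n^{(j)}$ has three kinds of pieces:
\begin{itemize}
\item $j$ paths, each from an extreme core vertex to a deepest vertex of its hanging trees;
\item one path through $H$ between two frontiers;
\item two tree paths, from the roots of the views to these frontiers.
\end{itemize}

The first kind have $J_i$ edges. These numbers are determined by the views, so the coupling of Step 1 preserves them. After centering and scaling, they converge to the variables $Z_i$ of the maximizing indices. These are independent standard normal variables, independent of $\CL_j$.

For the second piece, add to the data of Step 1 the least cost in each class of Proposition \ref{prop:sources}(iii). The quantities $\lambda_{AB}(\text{least cost})$ for the different classes are asymptotically independent exponential variables, with rates $\Phi(z')-\Phi(z)$. The index of the smallest of independent exponential variables is independent of their minimum. So the number of edges of this piece is asymptotically normal, with mean $\log n/(\alpha m)$ and variance $\sigma^2\log n/(\alpha m^3)$. It is asymptotically independent of the views and the delays.

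The third kind are negligible. By the first moment computation in Proposition \ref{prop:sources}, whp the frontier vertices that are used satisfy $t_u\le\hR+C\log\ell$. Given $R^*>t$, the law of the root type and the infinite branches has density at most $Ce^{\beta R}\mathbf 1_\CC$ with respect to the unconditioned law. This is a fixed integrable function, by Lemma \ref{lem:cramer}. Hence $R$ is tight under this conditioning, and events of probability $o(1)$ for the infinite branches keep probability $o(1)$.

For large $\gamma$, the expected number of individuals of $\CT$ with $t_u\le(\log\ell)^2$ and $|u|\ge\ell^{1/4}$ is at most
\[
Ce^{\gamma(\log\ell)^2}\sum_{k\ge\ell^{1/4}}(\nu\EE e^{-\gamma X})^k=o(1).
\]
So whp the two tree paths have fewer than $\ell^{1/4}$ edges each. Adding the three contributions gives the stated mean and variance, and the independence of $Z$ and $\CL_j$. \qed

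\end{document}
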